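\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Log-Normal Relaxation in Random Catalytic Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Low-temperature relaxation in the random reversible catalytic networks of Awazu and Kaneko is determined from the full nonlinear rate equation, and two laws are proved. In an infinite network of large mean degree $K$, the distance from equilibrium and the excess free energy follow $\exp[-K(\log t)^2/2(\beta\varepsilon)^2]$ up to powers of $K$, where $\varepsilon$ is the energy range and $0<\log t<\beta\varepsilon$. This replaces the earlier heuristic decay linear in $\log t$. In a typical network of $M$ species, the relaxation time is $\exp(R\beta\varepsilon)$ with $R\simeq(2\log M/K)^{1/2}$ for $K\ge2\log M$, and with an explicit continuation down to the connectivity threshold. Both laws are due to rare species that cannot release their molecules.
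\end{abstract}

\maketitle

A closed chemical mixture can support life-like activity only while it stays away from equilibrium. How long it can do so unaided is therefore a basic question for protocells and dormant cells. Catalysis suggests a mechanism for delay, since a relaxing mixture loses the catalysts that further relaxation requires.

Awazu and Kaneko examined this mechanism in random networks with detailed balance \cite{AK}. Their simulations showed slow decay with plateaus, and an Arrhenius exponent that grows with the number of species and falls with the connectivity. A rough estimate of the Jacobian spectrum gave a correlation function linear in $\log t$. Slow relaxation has since been studied for small molecule numbers, allosteric molecules and polymer networks \cite{AK2,HK,Himeoka}. On the rigorous side, entropy methods give exponential convergence at fixed rate constants \cite{DFT}. The closest work, by Sugie, Loutchko and Kobayashi \cite{SLK}, bounds the relative entropy and treats an example from Ref.~\cite{AK}. Its bounds contain factors evaluated along the trajectory, so they do not predict the relaxation curve. In the physics of glasses, rare regions are a known source of decay of the form $\exp[-(\log t)^a]$ \cite{RSP}, and local minima govern linear trap models on sparse graphs \cite{TPS}. Here we prove that rare traps also control the nonlinear catalytic network, and we compute the relaxation law and the Arrhenius exponent.

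The model has species $i=0,\dots,M-1$ with energies $E_i=i\varepsilon/M$. We set $\varepsilon=1$. A reaction $r$ has the form $i+c\rightleftharpoons j+c$, with reactants $i\ne j$ and catalyst $c$. Each possible reaction is present independently with probability $K/M^2$, so a species is a reactant of about $K$ reactions. Writing $r\ni i$ for these, we have
\begin{equation}
\dot x_i=\sum_{r\ni i}x_c(k_{ji}x_j-k_{ij}x_i),\quad
k_{ij}=e^{-\beta(E_j-E_i)_+},
\label{rate}
\end{equation}
with $x_i(0)=1$. Put $w_i=e^{-\beta E_i}$. The Boltzmann state is $x_i^{eq}=\bar yw_i$, where $\bar y=M/\sum_iw_i$.

We follow the correlation function of Ref.~\cite{AK}, the fraction of misplaced molecules, and the excess free energy per molecule:
\begin{align*}
C(t)&=\frac{\sum_i(x_i-x_i^{eq})(1-x_i^{eq})}{\sum_i(1-x_i^{eq})^2},\\
\Delta(t)&=\frac1{2M}\sum_i|x_i-x_i^{eq}|,\\
F(t)&=\frac1{\beta M}\sum_ix_i\log(x_i/x_i^{eq}).
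\end{align*}
The numerator of $C$ has modulus at most $M\bar y\Delta$. Evaluating the denominator gives $|C|\le3\Delta$ for large $\beta$, both at fixed $M$ and after $M\to\infty$. At fixed $M$, uniformly in time as $\beta\to\infty$,
\begin{equation}
C=\frac{M-x_0}{M-1}+o(1)=\frac{M\Delta}{M-1}+o(1).
\label{CD}
\end{equation}

Write $t_s=e^{\beta s}$, and let $\Phi$ be the distribution function of the sum of two independent uniform energies:
\[
\Phi(s)=\begin{cases}s^2/2,&0\le s\le1,\\ 1-(2-s)^2/2,&1\le s\le2.\end{cases}
\]
The first result is the relaxation law of a large network.

\smallskip
\noindent\textbf{Theorem 1.} \emph{For fixed $K,\beta,t$, the quantities $C,\Delta,F$ converge in probability to constants as $M\to\infty$. There are absolute constants $A,K_0$ such that, for $K\ge K_0$, $0<s<1$ and all sufficiently large $\beta$, these limits satisfy}
\begin{equation}
K^{-4}e^{-Ks^2/2}\le\Delta(t_s),\,F(t_s)\le K^Ae^{-Ks^2/2}.
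\label{law}
\end{equation}
\emph{The upper bound also holds for $|C(t_s)|$.}
\smallskip

The Jacobian estimate of Ref.~\cite{AK} is $C\approx\int_0^1\exp(-te^{-\beta E})dE$, which tends to $1-s$ at $t=t_s$. Theorem 1 confirms that $\log t/\beta$ is the correct clock, but rules out this profile for large $K$.

The second result concerns finite networks. Let $\tau=\int_0^\infty|C|dt$, and let $R_-$ and $R_+$ be the lower and upper limits of $\beta^{-1}\log\tau$ as $\beta\to\infty$ for a given network.

\smallskip
\noindent\textbf{Theorem 2.} \emph{Let $M\to\infty$ with $(1+\delta)\log M\le K\le M^{o(1)}$ for a fixed $\delta>0$. Then, in probability,}
\begin{equation}
K\Phi(R_\pm)/\log M\to1.
\label{R}
\end{equation}
\emph{If also $K/\log M\to\infty$, then for fixed $0<s<2$ the lower and upper limits as $\beta\to\infty$ of the network average $\langle C(t_s)\rangle$ are both}
\begin{equation}
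\exp[-(1+o(1))K\Phi(s)].
\label{Cav}
\end{equation}

In particular, for $K=\kappa\log M$ both exponents tend to
\[
R=\begin{cases}\sqrt{2/\kappa},&\kappa\ge2,\\ 2-\sqrt{2-2/\kappa},&1<\kappa\le2.\end{cases}
\]
This accounts for the dependence on $M$ and $K$ seen in Ref.~\cite{AK}.

Both proofs start from estimates valid for every network. With $y_i=x_i/w_i$, eq.~(\ref{rate}) reads
\[
w_i\dot y_i=\sum_{r\ni i}g_r(y_j-y_i),\qquad g_r=x_c\min(w_i,w_j).
\]
Thus $\sum_iw_i\psi(y_i)$ is nonincreasing for convex $\psi$, and so are $\Delta$ and $F$. The maximum principle gives
\begin{equation}
1\le y_i\le e^\beta,\qquad g_r\ge e^{-\beta\ell_r},
\label{max}
\end{equation}
where $\ell_r=\max(E_i,E_j)+E_c$ is called the \emph{level} of $r$. The function $\sum_ix_i\log y_i$ is nonnegative and initially at most $M\beta$. It decreases at the rate $\sum_rg_r(y_i-y_j)\log(y_i/y_j)$, and $(y-y')\log(y/y')\ge4(\sqrt y-\sqrt{y'})^2$. Hence $\D_r=\int g_r(\sqrt{y_i}-\sqrt{y_j})^2dt$ satisfies
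\begin{equation}
\sum_r\D_r\le\frac{M\beta}4,\quad
\int(\sqrt{y_i}-\sqrt{y_j})^2dt\le e^{\beta\ell_r}\D_r.
\label{diss}
\end{equation}

This limits the total exposure $I_c=\int_0^{t_s}x_c\,dt$ to a catalyst. Consider a reaction of $i$ with $B=E_j-E_i$, and call it \emph{sealed} in either of two cases. The first is $B>s$. In the second, $0<B\le s$, and $c$ is a reactant of a \emph{witness} reaction $r'$ whose other reactant $j'$ and catalyst $c'$ satisfy
\[
E_{j'}<E_c+B-s,\qquad E_{c'}<B.
\]
In the first case $e^{-\beta B}I_c=e^{-\beta(B-s)}I_c/t_s$. In the second, $\ell_{r'}=E_c+E_{c'}$, and eq.~(\ref{diss}) gives
\begin{align*}
e^{-\beta B}I_c\le{}&2e^{-\beta(E_c+B-s-E_{j'})}I_{j'}/t_s\\
&+2e^{-\beta(B-E_{c'})}\D_{r'}.
\end{align*}
A species is a \emph{trap} if all its reactions are sealed. Provided the quantities $I/t_s$ and $\D$ above are at most $e^{o(\beta)}$, a trap satisfies
\begin{equation}
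\min_{t\le t_s}x_i(t)\ge\exp\Big(-\sum_{r\ni i}e^{-\beta B}I_c\Big)\to1
\label{trap}
\end{equation}
as $\beta\to\infty$. At fixed $M$ the proviso follows from $x_j\le M$ and eq.~(\ref{diss}).

To prove Theorem 1, we first construct the limit $M\to\infty$ by local weak convergence, as in Ref.~\cite{ORS}. Seen from a uniformly chosen species $o$, the species on which $x_o$ depends converge locally to a random tree. Each has a uniform energy in $[0,1]$ and a Poisson($K$) number of further reactions, and each reaction brings a new reactant and a new catalyst. Two independent choices of $o$ give independent trees.

The difference of two solutions with values in $[0,e^\beta]$ and equal initial data obeys
\[
|\delta x_i(t)|\le e^\beta\sum_{r\ni i}\int_0^t(|\delta x_j|+|\delta x_c|)\,dt',
\]
because the term in $\delta x_i$ is damping. If two networks agree to depth $m$ and have degrees at most $\alpha m$ there, iteration gives $|\delta x_o|\le e^\beta(2e^\beta\alpha mt)^m/m!$. This tends to zero for small $\alpha$. The degree condition fails with probability at most $(2K+1)^m\Prob(1+\mathrm{Poisson}(K)>\alpha m)$, which is summable in $m$. Hence solutions on truncated trees converge to a unique solution obeying eq.~(\ref{max}), and averages over species converge in probability to expectations $\E$ on the tree. In particular $\E x_o(t)=1$, and the first assertion of Theorem 1 follows.

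A catalyst is unaffected by the reaction it catalyzes. Therefore the species reached from $o$ through reactants form a Poisson Galton--Watson tree $\mathcal T$ whose edges carry \emph{independent} catalysts. The energy and concentration $(U_r,a_r(\cdot))$ of each catalyst are a copy of $(E_o,x_o(\cdot))$, independent of $\mathcal T$ and its energies. From now on $K$ is large and fixed, and $o(\cdot)$ refers to $\beta\to\infty$. Time integrals without limits, including $\D_r$, run over $[0,e^\beta]$.

Call a quantity intrinsic if it is defined from the marked tree without reference to the root. For intrinsic $f\ge0$, the mass-transport principle states that $\E\sum_vf(o,v)=\E\sum_vf(v,o)$ \cite{AL}. Let $N_m$ be the ball of fixed radius $m$ about $o$. If $W$ is intrinsic, $0\le W_v\le e^{O(\beta)}(1+\deg v)$ and $\E W_o\le e^{o(\beta)}$, then
\begin{equation}
\E\Big[|N_m|\sum_{v\in N_m}W_v\Big]\le\E\big[W_o|N_{2m}|^2\big]\le e^{o(\beta)}.
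\label{ball}
\end{equation}
For the last step, split at $|N_{2m}|=e^{\eta\beta}$ with $\eta>0$ arbitrary, and use that $|N_{2m}|$ has all moments.

The lower bound in eq.~(\ref{law}) now follows by counting traps. Given $E_o=E$, a reaction of $o$ has $B\le0$ with probability $E$. If $0<B\le s$, it has no witness with probability $\exp[-KB(U_r+B-s)_+]$. Since
\begin{equation}
K\int_0^1\!\!\int_0^1e^{-KBu}\,dB\,du\le1+\log K,
\label{int}
\end{equation}
the number of unsealed reactions is Poisson with mean at most $KE+K\Phi(s)+1+\log K$. So $o$ is a trap with conditional probability at least $e^{-KE-K\Phi(s)}/(eK)$. Apply eq.~(\ref{ball}) in each catalyst's own tree to $I_v/t_s$ and to $\sum_{r\ni v}\D_r$, whose means are $1$ and at most $\beta/2$. It shows that eq.~(\ref{trap}) holds in probability. Now $\Delta=\E(x_o-x_o^{eq})_+$ and $F=\beta^{-1}\E[x_o\log y_o]-o(1)$. Both are therefore at least $\E[E_o;\,o\text{ is a trap}]-o(1)$. This expectation is at least $e^{-K\Phi(s)}/(2eK^3)$, which proves the lower bound.

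The upper bound is harder, because fluctuating catalysts might steer most molecules into the few traps. We exclude this by following one molecule. Let $X_t$ start at $o$ and jump from $v$ to $j$ across $r$ at rate $a_r(t)k_{vj}$. An uncrossed edge at $v$ enters the likelihood of the path only through the factor
\begin{equation}
\exp\Big(-\int_0^t\one\{X_{t'}=v\}\,a_r(t')k_{vj}\,dt'\Big)\le1.
\label{thin}
\end{equation}
Given the path and the marks of the crossed edges, the uncrossed edges thus remain independent Poisson processes, with intensities reduced by this factor. In particular the molecule finds new species at mean rate at most $K$, and it makes finitely many jumps in finite time.

By the uniqueness argument above, $x_v(t)$ is the sum over starting points of the probabilities of being at $v$, and $w$ is stationary. Mass transport gives $\E f(X_t)=\E[x_o(t)f(o)]$ for intrinsic $f$. Put $Y_t=y_{X_t}(t)$. If $P(v',v)$ is the transition probability from time $t'$ to time $t$, then
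\[
\sum_{v'}\frac{x_{v'}(t')P(v',v)}{x_v(t)}\,\frac1{y_{v'}(t')}=\frac1{y_v(t)}.
\]
So $1/Y_t$ is a martingale in reversed time. Doob's inequality gives, for an intrinsic set $S$ and $\lambda<\lambda'$,
\begin{gather}
\Prob\big(X_t\in S,\ \inf_{t'\le t}Y_{t'}\le\lambda\big)\le\lambda\,\E[w_o;\,o\in S],
\label{doob1}\\
\Prob(Y\text{ crosses }[\lambda,\lambda']\text{ upward})\le\lambda/\lambda'.
\label{doob2}
\end{gather}

We next show that most species share a common value of $y$ for most of the time. Let $b=(2\log K/K)^{1/2}$, and call a reaction \emph{low} if both reactants and the catalyst have energy at most $b$. The \emph{core} $V$ is the union of the infinite components of low reactions. Since $Kb^2\ge2$, a root of energy at most $b$ lies in $V$ with probability greater than $1/2$. Let $h_v$ be the least $H\ge3b$ such that $v$ is joined to $V$ by at most three edges of level at most $H$, with $h_v=\infty$ if there is none. We claim that there is a deterministic function $0\le\phi(t)\le3\sqrt\beta$ for which $Z_v=\int(\sqrt{y_v}-\phi)^2dt$ satisfies
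\begin{equation}
\E\sum_{v\in N_1}e^{-\beta h_v}Z_v\le e^{o(\beta)}.
\label{core}
\end{equation}

To prove this we return to finite $M$, at fixed large $\beta$, and use sprinkling \cite{AKS}. Let $n=\lceil\beta^2\rceil$, and let $V_n$ be the union of the low components with at least $n$ species. With probability tending to one, $|V_n|\ge bM/2$ and there are at most $KM$ low reactions. Let $\mathcal G$ be the graph on $V_n$ formed by reactions with catalyst energy at most $2b$. Its levels are at most $3b$. With probability tending to one, every $S\subset V_n$ with $|S|\le|V_n|/2$ obeys
\begin{equation}
|S|\le n|\partial S|+e^{-3\beta}M,
\label{iso}
\end{equation}
where $\partial S$ is the edge boundary in $\mathcal G$.

Indeed, a violating set of size $m$ has $m>e^{-3\beta}M$. It has fewer than $m/n$ low boundary reactions and contains at most $m/n$ whole components. It is determined by those reactions, with orientations, and by one species from each such component. Given the low reactions, there are thus at most $(3eKMn/2m)^{2m/n}=e^{O(m/\beta)}$ candidates. For each candidate, the number of boundary reactions with catalyst energy in $(b,2b]$ is binomial with mean at least $Kb^2m/5\ge2m/5$. It is below $m/n$ with probability at most $e^{-m/20}$. Summing over candidates and over $m$ proves eq.~(\ref{iso}).

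Now apply Cheeger's argument. Let $0\le f\le e^{\beta/2}$ vanish on at least half of $V_n$. Integrating eq.~(\ref{iso}) over the level sets of $f^2$ gives
\[
\sum_{V_n}f_i^2\le n\sum_{\mathcal G}|f_i^2-f_j^2|+Me^{-2\beta}.
\]
Use $|f_i^2-f_j^2|\le n^2(f_i-f_j)^2+(f_i^2+f_j^2)/(2n^2)$. With probability tending to one, the degrees exceeding $n$ sum to at most $e^{-3\beta}M$, by the Poisson tail. Hence
\[
\sum_{V_n}f_i^2\le2n^3\sum_{\mathcal G}(f_i-f_j)^2+4Me^{-2\beta}.
\]
Take for $f$ the positive and negative parts of $\sqrt y$ minus its median on $V_n$. Integrate in time using eq.~(\ref{diss}), and let $M\to\infty$. Since $V\subset V_n$ on the tree, $\sigma^2(t)=\min_\phi\E[(\sqrt{y_o}-\phi)^2;\,o\in V]$ satisfies $\int\sigma^2dt\le\beta^{O(1)}e^{3\beta b}$.

The event $\{o\in V,\ E_o\le1/\beta\}$ has probability at least $1/(2\beta)$, and $y_o\le ex_o$ on it. The triangle inequality in $L^2$ on this event bounds the minimizing $\phi$ by $\sqrt{2e\beta}+\sqrt{2\beta}\,\sigma$. Truncating $\phi$ at $3\sqrt\beta$ therefore costs only a factor $O(\beta)$. Finally, eq.~(\ref{diss}) along a path from $v$ to the core gives $e^{-\beta h_v}Z_v\le4\sum W_{v'}$, where the sum is over the path and
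\[
W_{v'}=e^{-3\beta b}Z_{v'}\one\{v'\in V\}+\sum_{r\ni v'}\D_r.
\]
As $\E W_o\le\beta^{O(1)}$, eq.~(\ref{ball}) proves eq.~(\ref{core}).

Set $L=36\beta$, so that
\begin{equation}
\int y_v\one\{y_v>L\}\,dt\le4Z_v.
\label{excess}
\end{equation}
Call the molecule \emph{hot} at time $t$ if $\inf_{t'\le t}Y_{t'}>L$. By eq.~(\ref{doob1}), molecules that are no longer hot populate any intrinsic set at most $36$ times as much as in equilibrium. It remains to show that few molecules stay hot. For this we single out reactions whose use lowers $Y$.

Orient $\mathcal T$ away from $o$. An edge $r$ from $v$ to a child $j$ is a \emph{drain} if (i) $E_j,U_r\le b$, or (ii) $E_j\le E_v/4$. Let $d_v$ be the least $u\ge(3b-E_v)_+$ such that $v$ starts an infinite oriented path of drains with levels at most $E_v+u$, all of type (i) after the first. Set $d_v=\infty$ if there is no such path. The path reaches $V$ within two steps, so $h_v\le E_v+d_v$. Counting first steps of type (i) and of type (ii), respectively, gives
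\begin{align*}
\Prob(d_v>3b\mid E_v)&\le e^{-Kb^2/2}=1/K,\\
\Prob(d_v>u\mid E_v)&\le e^{-KE_vu/8}\quad(E_v\ge3b,\ u\le1).
\end{align*}
For the second line, take a child of energy at most $E_v/4$ with $U_r\le u$. With probability at least $1/2$ it starts an infinite path of type (i), whose levels are at most $E_v$. As in eq.~(\ref{int}), these bounds give $\E\min(d_o,1)=O(b^2)$. Constants in $O(b^2)$ are absolute.

Split each catalyst concentration as $a_r=a_r'+a_r''$, where $a_r''=a_r\one\{a_r>Le^{-\beta U_r}\}$, and define $\xi_r$ by $e^{\beta\xi_r}=1+\int a_r''dt$. Equations (\ref{core}) and (\ref{excess}), applied in the tree of the catalyst $c$, show that $\xi_r\le d_c+o(1)$ in probability.

Put $\gamma=1/K$ and $B=E_j-E_v$. An edge $r$ from $v$ to a child $j$ is an \emph{exit} of $v$ if it is not a drain, $B_++U_r<s-\gamma$, and one of the following holds:
\begin{align*}
\text{(up)}\quad&B>\xi_r+\gamma,\quad U_r>d_j+2\gamma;\\
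\text{(down)}\quad&B<-9b,\quad\xi_r<4b,\quad d_j\le3b.
\end{align*}
In either case $E_j+d_j\le\ell_r$, so a species with an exit satisfies
\begin{equation}
h_v\le\ell_r<E_v+s-\gamma.
\label{hexit}
\end{equation}

Let $p(E)$ be the probability that a species of energy $E$ has no exit, and put $z=(E+s-1)_+$. A child edge has $B>0$ and $B+U_r<s$ with probability $(s^2-z^2)/2$. The other conditions for an up exit remove only $O(b^2)$, because $B$ is independent of $\xi_r$ and $U_r$ is independent of $d_j$. If $z\le72b$, then $z^2=O(b^2)$ as well. Otherwise $E,s\ge z>72b$. Edges with $E/4<E_j<7E/8$ and $U_r<s-\gamma$ are then down exits, apart from a set of probability at most $2/K+o(1)$. They contribute at least $5Es/8-O(b^2)\ge z^2/2-O(b^2)$. In all cases the number of exits is Poisson with mean at least $Ks^2/2-O(\log K)$. Thus, for large $\beta$,
\begin{equation}
p:=\sup_Ep(E)\le K^{O(1)}e^{-Ks^2/2}.
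\label{p}
\end{equation}

Let $\nu_t$ be the number of distinct exits crossed by time $t$, and let $q=\lfloor2K\rfloor+1$. The central observation is that the molecule cannot locate a species without exits unless it crosses many exits on the way:
\begin{equation}
\Prob(\nu_t<q,\ X_t\text{ has no exit})\le(q+1)p.
\label{search}
\end{equation}

To see this, call the descendants of a species through drains, with their energies and catalysts, its \emph{block}. Reveal the block of $o$ at time zero. When a non-drain edge is first crossed, reveal its catalyst and the block of its endpoint. These marks determine whether the edge is an exit. The non-drain edges at the revealed species form independent Poisson processes, to which eq.~(\ref{thin}) applies.

Let $\pi_v(t)$ be the conditional probability that a visited species $v$ has no exit. It equals $p(E_v)$ at the first visit. By eq.~(\ref{thin}) it is at least $p(E_v)$ until an exit of $v$ is crossed, and it is zero afterward. Let $\theta$ be the earlier of $t$ and the time at which $\nu$ reaches $q$. The number of visited species has mean at most $1+Kt$, so the tower property gives
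\[
\E\sum_{v\text{ visited by }\theta}[\pi_v(\theta)-p(E_v)]=0.
\]
At most $q$ terms are negative, and each is at least $-p$. The positive terms therefore have total mean at most $qp$. Hence $\E\pi_{X_\theta}(\theta)\le(q+1)p$, which implies eq.~(\ref{search}).

On the other hand, a molecule that has crossed $q$ exits is no longer hot. Uniformly for $t\le t_s$,
\begin{equation}
\Prob(\nu_t\ge q,\ \text{hot at time }t+1/\beta)=o(1).
\label{cool}
\end{equation}
We show that, with probability $1-o(1)$, the first crossing of each of the first $q$ exits either brings $Y$ down to $L$ or lowers it by a factor $e^{\beta\gamma}$.

Consider up exits first. By eq.~(\ref{thin}), first crossings due to $a_r''$ occur at a rate at most $K\E[a_r''(t)e^{-\beta(\xi_r+\gamma)}]$. The time integral of this rate is at most $Ke^{-\beta\gamma}$. The flux from $v$ to $j$ due to $a_r'$ is at most $Le^{-\beta\ell_r}y_v$. Restrict it to times when $y_j>\max(L,e^{-\beta\gamma}y_v)$. By eq.~(\ref{excess}) and $h_j\le\ell_r-2\gamma$, its integral is then at most
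\[
4Le^{\beta(\gamma-\ell_r)}Z_j\le4Le^{-\beta\gamma}e^{-\beta h_j}Z_j.
\]
This bound uses only intrinsic conditions. Mass transport and eq.~(\ref{core}) therefore show that the expected number of such jumps is $o(1)$.

After first crossing a down exit, the molecule stays at $j$ for a time $1/\beta$ with probability $1-o(1)$. Indeed, $a_r$ has integral at most $36+e^{4\beta b}$ over any interval of this length, whereas $k_{jv}\le e^{-9\beta b}$, so a return is unlikely. The crossing rate does not depend on the subtree of $j$. That subtree therefore has its original law conditioned on $d_j\le3b$, and a jump to a child has probability at most $2K/\beta$.

Call a jump from $v$ to $j$ at time $t$ bad if $y_j>\max(L,e^{-\beta\gamma}y_v(t))$ throughout $[t,t+1/\beta]$. At such a time,
\[
y_v(t)\le\beta e^{\beta\gamma}\int_t^{t+1/\beta}y_j\one\{y_j>L\}\,dt'.
\]
Across a down exit the flux is $a_rw_vy_v$, and $E_v\ge h_j+6b$. Exchanging the two time integrals bounds the total flux of bad jumps by
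\[
4\beta e^{\beta\gamma}(36+e^{4\beta b})e^{-6\beta b}\,e^{-\beta h_j}Z_j.
\]
Since $\gamma<b$, mass transport and eq.~(\ref{core}) again give $o(1)$.

On the event in eq.~(\ref{cool}), apart from probability $o(1)$, the quantity $\beta^{-1}\log Y\in[0,1]$ thus falls by at least $\gamma$ on $q$ successive occasions. Each fall spans one of the at most $2K$ intervals $[m\gamma/2,(m+1)\gamma/2]\subset[0,1]$ with integer $m$. Some interval is spanned twice, and so is crossed upward in between. By eq.~(\ref{doob2}) this has probability at most $2Ke^{-\beta\gamma/2}$, which proves eq.~(\ref{cool}).

A hot molecule also spends little time at species that have an exit. By eqs.~(\ref{core}), (\ref{excess}) and (\ref{hexit}), the expected time is at most
\[
4\E[w_oZ_o;\,h_o<E_o+s-\gamma]\le e^{\beta(s-\gamma)+o(\beta)}=o(t_s).
\]
Together with eqs.~(\ref{search}) and (\ref{cool}), this gives
\begin{equation}
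\frac1{t_s}\int_0^{t_s}\Prob(\text{hot at }t)\,dt\le(q+1)p+o(1).
\label{hot}
\end{equation}

We can now bound the observables. By eqs.~(\ref{max}) and (\ref{doob2}),
\begin{align*}
F(t)\le\beta^{-1}\E\log Y_t&\le\Prob(Y_t>\beta^2)+o(1)\\
&\le\Prob(\text{hot at }t)+o(1).
\end{align*}
Since $F$ is nonincreasing, $F(t_s)\le(q+1)p+o(1)$.

For $\Delta$, let $G$ be the event $h_o\le s-\gamma/2$, and put $\rho(t)=\E[|x_o-\phi^2w_o|;G]$. By eq.~(\ref{core}), $\E[Z_o;G]=o(t_s)$. Use $|y-\phi^2|\le(\sqrt y-\phi)^2+2\sqrt y\,|\sqrt y-\phi|$, the Cauchy--Schwarz inequality and $\E x_o=1$. They show that the average of $\rho$ over $[0,t_s]$ is $o(1)$. Both $\phi^2w_o$ and $x_o^{eq}$ are deterministic multiples of $w_o$, so conservation of mass gives
\[
\E[|\phi^2w_o-x_o^{eq}|;G]\le\rho+\E[|x_o-x_o^{eq}|;G^c].
\]
With eq.~(\ref{doob1}), it follows that
\begin{align*}
\Delta(t)&\le\rho+\E[x_o+x_o^{eq};G^c]\\
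&\le\rho+\Prob(\text{hot at }t)+(L+\bar y)\E[w_o;G^c].
\end{align*}
By eq.~(\ref{hexit}), $G$ holds whenever $o$ has an exit and $E_o\le\gamma/2$. Hence $\E[w_o;G^c]\le p/\beta+e^{-\beta\gamma/2}$. Averaging over time and using $\bar y\sim\beta$, we obtain $\Delta(t_s)\le(q+38)p+o(1)$. Equation (\ref{p}) and $|C|\le3\Delta$ complete the proof of Theorem 1.

We turn to finite networks, where $\beta\to\infty$ is taken first. Let $\Gamma$ be the least number such that every species $i$ is joined to $0$ by a path with levels at most $E_i+\Gamma$. This is the critical depth of simulated annealing \cite{HS}, with the catalyst energy added to each barrier. Put $\chi=\sum_iw_i(y_i-\bar y)^2$. The Cauchy--Schwarz inequality along these paths, with eq.~(\ref{max}), gives
\[
\chi\le\sum_iw_i(y_i-y_0)^2\le M^2e^{\beta\Gamma}\sum_rg_r(y_i-y_j)^2.
\]
The last sum is $-\dot\chi/2$. Since $\chi(0)\le Me^\beta$ and $2M\Delta\le\sqrt{M\chi}$,
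\[
\Delta(t)\le\min\big\{1,\exp(\beta/2-te^{-\beta\Gamma}/M^2)\big\}.
\]
Thus $R_+\le\Gamma$, and $C(t_s)\to0$ for $s>\Gamma$.

For fixed small $\eta>0$ and any $s<2$ with $K\Phi(s)\ge\log M$, we claim that for large $M$
\begin{equation}
\Prob[\Gamma>(1+\eta)s]\le Me^{-(1-10\eta)K\Phi(s)}+2e^{-\sqrt M}.
\label{Gamma}
\end{equation}
Note that $Ks^2\ge2\log M$ and $s\ge M^{-o(1)}$. The network can be coupled to contain two independent samples of reactions, with probabilities $\eta K/M^2$ and $(1-\eta)K/M^2$. Let $\Omega$ be the set of species of energy at most $\eta s$, and keep in the first sample only reactions with catalysts in $\Omega$.

If no component within $\Omega$ contains half of it, then $\Omega$ splits into two unconnected parts, each of size at least $|\Omega|/4$. This has probability at most $2^{|\Omega|}M^{-3\eta^3|\Omega|/8}\le e^{-\sqrt M}$. Given such a large component, each species outside $\Omega$ independently lacks a reaction to it with probability at most $M^{-\eta^3}$. Except with probability $e^{-\sqrt M}$, at most $\eta sM$ species lack one. Call the other species outside $\Omega$ attached.

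Since $s^2\le4\Phi(s)$, each $i$ then has at least $(1-9\eta)M^2\Phi(s)$ pairs $(j,c)$ with $j\ne i$ attached and $E_j+E_c\le s$. The second sample contains none of the corresponding reactions with probability at most $e^{-(1-10\eta)K\Phi(s)}$. If it contains one for every $i$, including $0$, then $i$ is joined to $0$ through the large component with levels at most $E_i+(1+\eta)s$. This proves eq.~(\ref{Gamma}).

Now take $K\Phi(s)=(1+20\eta)\log M$, which is possible for small $\eta$. Since $\Phi((1+\eta)s)\le(1+\eta)^2\Phi(s)$, letting $\eta\to0$ gives the upper bound in eq.~(\ref{R}). For the upper bound in eq.~(\ref{Cav}), apply eq.~(\ref{Gamma}) at $s/(1+2\eta)$ and use $|C|\le3$.

The lower bounds again come from traps. Let $J=\{i:0<E_i\le1/K\}$, and first expose the reactions with no reactant in $J$. For $j\notin J$, call $(j,c)$ safe if the sealing condition holds with $B=E_j-1/K$, using only exposed witnesses. The condition is monotone in $B$, so every reaction of a species in $J$ with a safe pair is sealed.

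The pairs with $c\in J$, $B\le0$ or $E_c+B\le s+1/K$ number at most $M^2[\Phi(s)+O(1/K)]$. Any other pair is unsafe with probability at most $\exp[-KB(E_c+B-s-1/K)]$. By eq.~(\ref{int}), these contribute $O(M^2\log K/K)$ unsafe pairs on average. Since $\log K=o(\log M)$, Markov's inequality bounds the total by $M^2[\Phi(s)+o(\log M)/K]$ with probability tending to one.

Next expose the reactions within $J$. They form a random graph of mean degree at most one, so at least $|J|/3$ species are isolated in it with probability tending to one. Each of these independently avoids all unsafe pairs, and is then a trap, with probability at least $M^{-o(1)}e^{-K\Phi(s)}$. Conditionally, the number of traps thus dominates a binomial variable of mean $M^{1-o(1)}e^{-K\Phi(s)}$.

By eqs.~(\ref{CD}) and (\ref{trap}), each trap in $J$ contributes at least $1/M$ to $C$ throughout $[0,t_s]$ as $\beta\to\infty$. Taking the mean gives the lower bound in eq.~(\ref{Cav}). If $K\Phi(s)=(1-\eta)\log M$, a trap exists with probability tending to one, and then $R_-\ge s$. This completes the proof of Theorem 2.

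In summary, one function governs the low-temperature relaxation of random catalytic networks. A low-energy species has about $K\Phi(s)$ reactions whose barrier and catalyst energy add up to less than $s$, and the chance $e^{-K\Phi(s)}$ of having none sets the distance from equilibrium. A finite network relaxes when this chance falls to about $1/M$. Although catalysts can exceed their equilibrium concentrations by factors exponential in $\beta$, they alter the law of the infinite network by at most a power of $K$.

Some questions remain open. We have not determined the number of plateaus. For the signed function $C$, we have matching bounds in eq.~(\ref{Cav}), but only an upper bound when $M\to\infty$ is taken first. The constants $A$ and $K_0$ are not optimized, so eq.~(\ref{law}) fixes the leading exponent only for $s\gg(\log K/K)^{1/2}$, and it is not a quantitative prediction for the small networks simulated in Ref.~\cite{AK}. It would also be useful to treat biochemical networks, in which catalysts are correlated with their substrates.

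\end{document}
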